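\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{On the bounded components in the vacant set\\ of Poisson cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}\,}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be the part of $\R^d$, $d\ge 3$, that is not covered by the cylinders of radius one around the lines of a stationary isotropic Poisson line process. For small intensities we show that the origin lies in a bounded component of $V$ reaching distance $r$ with probability $\exp(-\Theta((\log r)^2/\log\log r))$. This answers a question of Alves and Teixeira, and it yields the logarithmic order of the longest bounded component meeting a large ball. We also prove that the fractal cylinder model has a connected phase in the remaining open dimension $d=3$.
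\end{abstract}

\section{Introduction}\label{sec1}

Take a locally finite system of lines in $\R^d$, $d\ge3$, and remove all points at distance at most one from one of the lines. The open set that remains is the {\em vacant set}. If the lines form a stationary isotropic Poisson process $X$ of intensity $u>0$, one obtains the Poisson cylinder model, proposed by Benjamini and first studied by Tykesson and Windisch \cite{TW}. For large $u$, all components of the vacant set $V$ are bounded. For small $u$ there is an unbounded one; this was shown in \cite{TW} for $d\ge4$ and by Hil\'ario, Sidoravicius and Teixeira \cite{HST} for $d=3$. Bounded components occur in this regime as well, and we ask how long they can be.

In supercritical Bernoulli percolation, the probability that the origin lies in a finite cluster of radius at least $r$ decays exponentially \cite{Gri}. For the vacant set of random interlacements of small intensity, it has a stretched exponential upper bound \cite{DRS}. If axis-parallel lines are removed from $\Z^3$, it is at least a negative power of $r$ \cite{HS}. For Poisson cylinders the question was raised in \cite[Section 2]{HST}. Alves and Teixeira \cite[Section 1, Problem (b)]{AT} ask whether a rate of decay can be proved for small $u$, and we know of no earlier rate. The behaviour turns out to differ from that of all three models.

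Let $K_0$ be the component of $V$ containing the origin (empty if $0\notin V$), and put
$$ \psi(r):=\frac{(\log r)^2}{\log\log r}. $$

\begin{theorem}\label{Thm1}
There are positive constants $u_0,c_1,c_2$, depending only on $d$, such that for $0<u\le u_0$ and $r\ge r_0(d,u)$,
$$ e^{-c_1\psi(r)}\le \bP\{K_0\mbox{ is bounded and }K_0\not\subset B(0,r)\}\le e^{-c_2\psi(r)}. $$
\end{theorem}

\begin{theorem}\label{Thm2}
Let $0<u\le u_0$, and let $D_R$ be the largest diameter of a bounded component of $V$ meeting $B(0,R)$. With probability one, for all large $R$,
$$ c_3\sqrt{\log R\,\log\log R}\le\log D_R\le c_4\sqrt{\log R\,\log\log R}, $$
where $c_3,c_4>0$ depend only on $d$.
\end{theorem}

In the {\em fractal cylinder model} of Broman, Elias, Mussini and Tykesson \cite{BEMT}, the cylinders have all radii $\varrho\in(0,1]$, with the scale invariant intensity $u\varrho^{-d}\,{\rm d}\varrho$; see Section \ref{sec4}. These authors proved that for $d\ge4$ and small $u$ the vacant set has nontrivial connected components. Their proof works in a planar section and leaves the case $d=3$ open.

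\begin{theorem}\label{Thm3}
For every $d\ge3$ and all sufficiently small $u>0$, the vacant set of the fractal cylinder model has an unbounded connected component with probability one.
\end{theorem}

The rate $\psi$ has a simple explanation. A tube of width $w$ and length $r$ can be walled in by about $w^{d-2}$ nearly parallel cylinders, each of which costs a power of $r$. The other cylinders block the tube at a given place with probability $\exp(-\Theta(w^{d-2}\log w))$. Hence the tube stays open if $w^{d-2}$ is a large multiple of $\log r/\log\log r$. We do not determine the best constants, nor do we treat all supercritical intensities.

Our starting point is the method by which Reitzner and Schneider \cite{RS} found cells of prescribed shape in Poisson hyperplane mosaics. They force a cell by requiring a hyperplane close to each facet, and they make distant events independent by setting aside the hyperplanes that meet both regions. We use the first device to build walls and lids. The second, as it stands, has an error that is only polynomially small. We therefore admit many shared lines and prove local estimates that are uniform in them. The idea of carrying two fixed cylinders through a recursion is from \cite{HST}, and trapping a path in a long narrow tube is also the mechanism behind the lower bound in \cite{HS}.

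\section{Notation and explanations}\label{sec2}

We write $B(x,s)$ for the closed ball with centre $x$ and radius $s$. A {\em disc} is a closed two-dimensional circular disc in $\R^d$. The letters $c,C$ denote positive constants that depend only on $d$ and may change from line to line. Thresholds hidden in the word `large' also depend only on $d$, unless we say otherwise.

Let $\Ha(A)$ be the set of lines meeting $A\subset\R^d$, and let $\mu$ be the motion invariant measure on lines with $\mu(\Ha(B(x,s)))=s^{d-1}$. We have
\begin{equation}\label{2.1}
\mu\big(\Ha(B(x,s))\cap\Ha(B(y,s))\big)\le C\big(s^2/|x-y|\big)^{d-1},
\end{equation}
and the reverse inequality holds with $c$ in place of $C$ if $|x-y|/s$ is large (see \cite[Section 3]{TW}). The process $X$ is Poisson with intensity measure $u\mu$, where $u\le1$, and is regarded as a random set of lines. A {\em restriction} of $X$ is a process $X\cap S$ with a fixed Borel set $S$ of lines. Restrictions to disjoint sets are independent. Increasing events are positively correlated, and so are decreasing events (the Harris--FKG inequality, see \cite[Chapter 20]{LP}).

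The vacant set of a locally finite system $Y$ of lines is denoted by $V(Y)$. Since a bounded set meets only finitely many of the cylinders, the measurability of the events below is routine.

We use the Phragm\'en--Brouwer property of a closed ball (see \cite[Chapter II]{Wil}): if the union of finitely many pairwise disjoint compact subsets of the ball separates two points in it, then one of these subsets does.

All cubes are axis-parallel. If a cube is divided into $L^d$ congruent {\em cells}, a {\em row} is a set of $L$ cells lined up in a coordinate direction. Any two cells are joined by a {\em staircase} of $d$ rows, obtained by changing the coordinates one after the other. If the two cells are independent and uniform, then the $j$th row of the staircase is uniform among the rows of direction $j$.

\section{Proofs of Theorems \ref{Thm1} and \ref{Thm2}}\label{sec3}

All dependences will be handled by the following lemma.

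\begin{lemma}\label{L1}
For $i=1,\dots,N$, let $E_i$ be a property of line systems that depends only on the lines in a Borel set $H_i$.

{\rm (a)} Let $H$ be the set of {\em shared} lines, those lying in at least two of the $H_i$, and let $\lambda=u\mu(H)$. For every restriction $X'$ of $X$ and every integer $m\ge0$,
$$ \bP\{X'\mbox{ has all }E_i\}\le\frac{\lambda^{m+1}}{(m+1)!}+\sup_{F\subset H,\,|F|\le m}\ \prod_{i=1}^N\bP\{(X'\setminus H)\cup F\mbox{ has }E_i\}. $$
The $i$th factor is at most $\bP\{X'\cup F\mbox{ has }E_i\}+\lambda$.

{\rm (b)} Suppose that every line lies in at most $k$ of the $H_i$, and let $p_i=\bP\{X\mbox{ has }E_i\}$. Then $X$ has all $E_i$ with probability at most $\prod_ip_i^{1/k}$. If $\theta\ge\sum_ip_i$, then $X$ has at least $3\theta$ of them with probability at most $e^{-\theta/k}$.
\end{lemma}

\begin{proof}
(a) The first term bounds $\bP\{|X\cap H|>m\}$. Given $X'\cap H=F$, the events are independent, since the sets $H_i\setminus H$ are disjoint. Finally, $X'\setminus H=X'$ with probability at least $1-\lambda$.

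(b) Finner's inequality \cite{Fin} states that $\bE\prod f_i\le\prod(\bE f_i^k)^{1/k}$ for nonnegative functions $f_i$ of independent variables, if each variable enters at most $k$ of the functions. We apply it to the restrictions of $X$ to the atoms of the partition generated by the $H_i$. The indicators $I_i$ of the events give the first assertion. The functions $e^{I_i/k}$ give $\bE\exp(\sum I_i/k)\le e^{2\theta/k}$, and Markov's inequality gives the second.
\end{proof}

For $m=0$, part (a) is the argument of \cite{RS}. Tail bounds as in (b) are known from \cite{GLSS}.

We begin the geometric part by showing that two cylinders cannot separate anything.

\begin{lemma}\label{L2}
There is a constant $a\ge100$ such that, if at most two lines of $Y$ meet $B(x,a)$, then every disc of radius $3$ centred at $x$ meets $V(Y)$, and any two points of $V(Y)\cap B(x,4)$ are joined by a path in $V(Y)\cap B(x,a)$.
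\end{lemma}

\begin{proof}
At most two cylinders meet $B(x,a-1)$. Each intersects the plane of the disc within a strip of width $2$, so together they cover an area of at most $24<9\pi$ of the disc.

Let $p\in V(Y)\cap B(x,4)$, and let $\nu_1,\nu_2$ be the vectors pointing to $p$ from the nearest points of the two axes. As $d\ge3$, the set $\{v:\langle v,\nu_1\rangle\ge0,\ \langle v,\nu_2\rangle\ge0\}$ contains a two-dimensional half-plane. It thus contains three unit vectors spanning lines at mutual angles $\pi/3$. One of them, $v$, makes an angle of at least $\pi/6$ with both axes. The distance of $p+\tau v$ from either axis is nondecreasing in $\tau\ge0$ and at least $\tau/2$. So a vacant segment joins $p$ to $p'=p+av/2$, which has distance at least $a/4$ from both axes.

Let $z\in B(x,a/2)$. If $[p',z]$ meets one of the cylinders, then $z$ has distance at most $(a+4)/(a/4-1)\le5$ from a fixed hyperplane containing $p'$ and the axis. The same applies to a second vacant point $q$ and its point $q'$. For large $a$, four slabs of width $10$ do not cover $B(x,a/2)$. Hence $[p',z]$ and $[q',z]$ are both vacant for some $z$.
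\end{proof}

We put $s_0:=3a$. Let $T(Y)$ be the set of points at distance at most $a$ from at least three lines of $Y$. It is a locally finite union of closed convex sets.

\vspace{2mm}
\noindent{\bf Definition.} Let $s\ge s_0$. The point $y$ is {\em $s$-singular} for $Y$ if $T(Y)\cap B(y,s/2)$ contains a path of diameter at least $s/100$. The ball $B(x,s)$ is {\em rough} for $Y$ if $T(Y)\cap B(x,s)$ contains a path of diameter at least $s/200$.
\vspace{2mm}

Both properties are increasing in $Y$. The first depends only on the lines meeting $B(y,5s/6)$, the second only on those meeting $B(x,2s)$. Moreover,
\begin{equation}\label{3.1}
y\mbox{ is $s$-singular},\quad s\le\sigma\le2s,\quad |x-y|\le\sigma/2\quad\Longrightarrow\quad B(x,\sigma)\mbox{ is rough}.
\end{equation}

\noindent{\bf Definition.} An {\em arm set} for $Y$ in a bounded open set $O$ is a union of components of $V(Y)\cap O$, each having a point of $\partial O$ in its closure.
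\vspace{2mm}

If $D$ is an arm set in $O$ and $O'\subset O$ is open, then $D\cap O'$ is an arm set in $O'$. If $K$ is a component of $V(Y)$ not contained in $O$, then $K\cap O$ is an arm set in $O$.

\begin{lemma}\label{L3}
Let $D$ be an arm set for $Y$ in $O$.

{\rm (a)} Suppose that $s\ge s_0$, that $B(y,s)\subset O$, and that $y$ is not $s$-singular. If $\dist(y,D)\le s/10$, then $D$ meets every disc of radius $s/20$ in $B(y,s/10)$.

{\rm (b)} Let $s(\cdot)$ be a continuous function on a path. Suppose that each point $y$ of the path satisfies $s(y)\ge s_0$ and $B(y,s(y))\subset O$ and is not $s(y)$-singular. Then $\dist(y,D)\le s(y)/10$ holds at all points of the path or at none.
\end{lemma}

\begin{proof}
(a) Let $B=B(y,s/2)$. The set $T(Y)\cap B$ has finitely many components. Each component $S$ lies in an open ball of radius $s/100$, whose complement in $B$ is connected. Let $\Omega_S$ be the component of $B\setminus S$ containing this complement. Then $\widehat S=B\setminus\Omega_S$ is compact, connected, and of diameter at most $s/50$.

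Two such sets $\widehat S,\widehat S'$ are nested or disjoint. Indeed, if $S'\subset\widehat S$, then $\Omega_S\subset\Omega_{S'}$, and symmetrically. Otherwise $S'\subset\Omega_S$ and $S\subset\Omega_{S'}$, and then the connected set $\widehat S'$ misses $S$ and so lies in $\Omega_S$. It follows that $\Omega=B\setminus\bigcup\widehat S$ meets every connected subset of $B$ of diameter greater than $s/50$. By the Phragm\'en--Brouwer property, any two points of $\Omega$ are joined by a path in $B\setminus T(Y)$.

The set $D$ contains a path in $B$ from $B(y,s/5)$ to $\partial B$, and hence a point $x_0\in\Omega$. The disc concentric with the given one and of half its radius also meets $\Omega$. Thus there are $x_0,\dots,x_N\in B\setminus T(Y)$ with $|x_{i+1}-x_i|\le1$ and with $x_N$ in the smaller disc. Lemma \ref{L2} shows inductively that $V(Y)\cap B(x_i,4)\subset D$. It also provides a vacant point of the given disc in $B(x_N,3)$.

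(b) We may assume $D\ne\emptyset$. By (a), the continuous function $\dist(y,D)/s(y)$ takes no value in $(1/20,1/10]$.
\end{proof}

Next we show that among many singular points, several must lie very close to a line. We fix
$$ \alpha=d-\tfrac32,\qquad \beta=\frac1{20d},\qquad \varepsilon=\frac{\beta}{16d},\qquad n=\frac{1-\beta/2}{\varepsilon}; $$
note that $n$ is an integer. For large $R$ and an integer $3\le M\le\log R$, put
$$ J=M^{2n+1},\qquad \Delta=\frac{R}{400dJ}. $$
A {\em level} is a hyperplane $\{h\}\times\R^{d-1}$ with $h\in\Delta\Z$ and $|h|\le R$. A connected subset of $B(0,R)$ of diameter at least $R/200$ meets $J$ levels, after the first coordinate has been exchanged with a suitable one. This exchange costs a factor $d$ in our estimates and will not be mentioned again. A {\em track} is a line through two points of $(\Delta\Z\times\Z^{d-1})\cap B(0,2R)$ on different levels. There are at most $CJ^2R^{2(d-1)}$ tracks. The point of a track $g$ on the level $h$ is denoted by $g(h)$.

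\begin{lemma}\label{L4}
Let $R$ be large, $w=R^\beta$, and let $F$ be a finite set of lines. Suppose that every ball of radius $s\in[R^{\beta/2},R^{1-\varepsilon}]$ is rough for $X\cup F$ with probability at most $s^{-\alpha}$. Then the following holds outside an event of probability at most $R^{2d-\beta M/4}$. If $J$ points of $B(0,R)$ lie on distinct levels and are $s$-singular for $X\cup F$ for all $s$ in this range, then there is a track $g$ such that $M$ of the points have distance at most $w/100$ from the point of $g$ on their level.
\end{lemma}

\begin{proof}
Let $\sigma_k=R^{1-k\varepsilon}$ for $k=0,\dots,n$, and let $G_k=\Delta\Z\times\lfloor\sigma_k/d\rfloor\Z^{d-1}$. For $k\ge1$, call a subset of $G_k$ {\em generic} if no line meets three of the balls of radius $2\sigma_k$ around its points. Consider the event that there are a track $g$ and a generic set of $M$ points $x_h\in G_k$ on distinct levels $h$, such that $|x_h-g(h)|\le2R^\varepsilon\sigma_{k-1}$ and all balls $B(x_h,\sigma_k)$ are rough.

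Given $g$, there are at most $CJR^{2\varepsilon(d-1)}\le R^{\beta/8}$ choices for each point. By Lemma \ref{L1}(b), each generic choice succeeds with probability at most $\sigma_k^{-\alpha M/2}\le R^{-3\beta M/8}$. So the union of these events over $k=1,\dots,n$ has probability at most $R^{2d-\beta M/4}$. Assume that it does not occur.

Let $z_1,\dots,z_J$ be points as in the statement, on levels $h_1,\dots,h_J$. We construct tracks $g_k$ and index sets $I_k$ with $|I_k|\ge JM^{-2k}$ and
$$ |z_i-g_k(h_i)|\le R^\varepsilon\sigma_k\quad\mbox{for }i\in I_k. $$
For $k=0$, take the first coordinate axis and all indices. Given $g_{k-1}$ and $I_{k-1}$, choose for each $i\in I_{k-1}$ a point $x_i\in G_k$ on the level $h_i$ with $|x_i-z_i|\le\sigma_k/2$. By (\ref{3.1}), $B(x_i,\sigma_k)$ is rough. A maximal generic subset of the $x_i$ therefore has fewer than $M$ points. By maximality, for each $i$ it contains two points $x\ne x'$ such that some line meets the balls of radius $2\sigma_k$ around $x$, $x'$ and $x_i$. One pair $x,x'$ serves for at least $|I_{k-1}|/M^2$ indices. These indices form $I_k$, and $g_k$ is the line through $x$ and $x'$.

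Since $|x-x'|\ge\Delta$, the point $x_i$ has distance at most $CJ\sigma_k$ from $g_k$ for $i\in I_k$. Since $g_k$ crosses the levels at an angle of at least $c/J$, we get $|z_i-g_k(h_i)|\le CJ^2\sigma_k\le R^\varepsilon\sigma_k$. At the end, $|I_n|\ge M$ and $R^\varepsilon\sigma_n\le w/100$.
\end{proof}

\begin{lemma}\label{L5}
There is $u_0=u_0(d)>0$ such that for $u\le u_0$, $s\ge s_0$, $x\in\R^d$ and every set $F$ of at most two lines,
$$ \bP\{B(x,s)\mbox{ is rough for }X\cup F\}\le s^{-\alpha}. $$
\end{lemma}

\begin{proof}
Take $M=240d^2$, so that $J$ is a constant and $\beta M/4=3d$. Let $R$ be large, and assume the assertion for all $s\le R^{1-\varepsilon}$. We prove it for $s=R$ and, without loss of generality, $x=0$.

If $B(0,R)$ is rough, the corresponding path meets $J$ levels, and all its points are $s$-singular for $s_0\le s\le R/200$. Let $w=R^\beta$. By Lemma \ref{L4} and (\ref{3.1}), outside an event of probability $R^{-d}$ there are a track $g$ and $M$ levels $h$ such that all balls $B(g(h),w)$ are rough. There are at most $C$ choices for the levels. Fix them and the track. For the sets $\Ha(B(g(h),2w))$, inequality (\ref{2.1}) gives $\lambda\le C(w^2/R)^{d-1}$ in Lemma \ref{L1}(a).

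Suppose that no line of $F$ meets two of the balls $B(g(h),2w)$. After we discard at most two balls, $F$ is irrelevant. Lemma \ref{L1}(a) with $m=2$ and the induction hypothesis bound the probability by $\lambda^3+w^{-\alpha(M-2)}$.

Suppose that a line $\ell\in F$ meets two of these balls. We use $m=0$ and obtain the bound $\lambda+w^{-\alpha M}$. In this case $\ell$ and $g$ cross every level within distance $Cw$ of each other, so only $Cw^{2(d-1)}$ tracks are concerned.

Altogether, the probability that $B(0,R)$ is rough is at most
$$ CR^{-d}+CR^{2(d-1)}\Big(\frac{w^2}{R}\Big)^{3(d-1)}+Cw^{2(d-1)}\Big(\frac{w^2}{R}\Big)^{d-1}\le CR^{-(d-1)+3/10}. $$
This is at most $R^{-\alpha}$ for $R\ge R_1(d)$. To start the induction, note that $T(F)=\emptyset$. For $s\le R_1$, roughness thus requires a line of $X$ meeting $B(x,2R_1)$, which has probability at most $R_1^{-\alpha}$ if $u$ is small.
\end{proof}

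For the rest of this section, $0<u\le u_0$. The next lemma is the main step towards the upper bound. It says that a bundle of few nearly parallel cylinders cannot guide a vacant path over a long distance without either blocking it or letting it out.

\vspace{2mm}
\noindent{\bf Definition.} The ball $B(x,w)$ is {\em defective} for $Y$ if some arm set in its interior meets $B(x,w/20)$ and misses a disc of radius $w/100$ contained in $B(x,w/20)$.

\begin{lemma}\label{L6}
There is a constant $c_0\in(0,1]$ such that the following holds for $w\ge w_0(d,u)$ and $m=\lfloor c_0\log w/\log\log w\rfloor$. If $F$ consists of at most $m$ lines, each making an angle of at most $1/(4w)$ with a fixed line, then
$$ \bP\{B(x,w)\mbox{ is defective for }X\cup F\}\le w^{-1/20}. $$
\end{lemma}

\begin{proof}
Let $x=0$, write $\R^d=\R^{d-1}\times\R$, and let the fixed line be vertical. The last coordinate is the {\em height}, and $\pi$ is the projection to $\R^{d-1}$. Discard the lines of $F$ that miss $B(0,2w)$. Let $P\subset\R^{d-1}$ be the set of points where the others cross height $0$, or $P=\{0\}$ if there are none. Put $\rho(\xi)=\dist(\xi,P)$ for $\xi\in\R^{d-1}$, and $\rho(y)=\rho(\pi y)$ for $y\in\R^d$. Inside $B(0,3w)$, the lines of $F$ lie in $\{\rho\le1\}$. Let
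$$ t=w^{1-1/(2d)},\qquad b=w^{1/10},\qquad s(y)=\min\{\rho(y),t\}. $$
For $y\in B(0,w)$ with $\rho(y)\ge s_0$, the set $F$ has no influence on whether $y$ is $s(y)$-singular.

\vspace{1mm}
{\em Step 1: the arm set follows the bundle.} By (\ref{3.1}) and Lemma \ref{L5}, the probability that some point of $B(0,w)$ is $t$-singular for $X$ is at most $C(w/t)^dt^{-\alpha}\le Cw^{-3/4}$. In Steps 1 and 2 we exclude this event, and we let $D$ be an arm set showing that $B(0,w)$ is defective.

By repeatedly merging intersecting balls, we cover $\{\rho\le t\}\subset\R^{d-1}$ by finitely many disjoint closed balls whose radii sum to at most $mt$. Let $U$ be their union. We claim that
\begin{equation}\label{3.2}
\dist(y,D)>t/10\quad\mbox{for all }y\in B(0,w/2)\mbox{ with }\pi y\notin U.
\end{equation}
The disc missed by $D$ has a horizontal diameter. Since $mt=o(w)$, the middle half of this diameter contains a point $y_0$ with $\pi y_0\notin U$. Lemma \ref{L3}(a) gives (\ref{3.2}) for $y_0$. Any other $y$ is joined to $y_0$ by a path in $B(0,3w/4)$ whose projection avoids $U$: follow the segment and go round the balls, which is possible as $d-1\ge2$. Lemma \ref{L3}(b) proves the claim.

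Now $D$ contains a path $\gamma\subset B(0,w/4)$ from $B(0,w/20)$ to $\partial B(0,w/4)$. By (\ref{3.2}), $\pi\gamma$ lies in one ball of $U$. Hence the heights along $\gamma$ cover $[w/10,w/5]$ or $[-w/5,-w/10]$.

\vspace{1mm}
{\em Step 2: barriers.} Let $\Omega$ be the unbounded component of $\{\rho>s_0\}\subset\R^{d-1}$. For a height $\zeta$ with $|\zeta|\le w/5$, we define the {\em lid} $(\R^{d-1}\setminus\Omega)\times\{\zeta\}$, the {\em rim} $\partial\Omega\times[\zeta-s_0,\zeta]$, and the surface
$$ \Gamma=\big\{(\xi,\zeta-\min\{\rho(\xi),b\}):\xi\in\overline\Omega\big\}. $$
Their union separates the points of height less than $\zeta-b$ from those of height greater than $\zeta$. We call $\zeta$ a {\em barrier} if, for $X\cup F$,
\begin{itemize}
\item[(i)] no point of the lid is vacant,
\item[(ii)] from each vacant point of the rim, the vertical segment down to $\Gamma$ is vacant,
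\item[(iii)] no point $y\in\Gamma\cap B(0,w)$ is $s(y)$-singular.
\end{itemize}
If $\zeta$ is a barrier, then $\gamma$ cannot have points both below $\zeta-b$ and above $\zeta$. Otherwise, by (i) and (ii), $D$ contains a point $y_1\in\Gamma\cap B(0,w/3)$, and since $D$ is open we can arrange that $\pi y_1\in\Omega$. Follow a path in $\Omega$ from $\pi y_1$ until it first reaches distance $3mt$ from its start, and lift it to $\Gamma$. The lifted path stays in $B(0,w/2)$. By (iii) and Lemma \ref{L3}(b), all its points satisfy $\dist(y,D)\le t/10$. Its projection is not contained in $U$, and this contradicts (\ref{3.2}).

\vspace{1mm}
{\em Step 3: prescribing a barrier.} Among $m^2$ equally spaced lines through $0$ in a plane of $\R^{d-1}$, there is one that makes an angle of at least $\pi/(2m^2)$ with all differences of distinct points of $P$. A unit vector $e$ on this line satisfies
$$ \rho(p+\tau e)\ge|\tau|/m^2\quad\mbox{for }p\in P,\ \tau\in\R. $$
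Let $\Xi$ be a $\frac1{10}$-net of $\{\rho\le s_0\}\subset\R^{d-1}$ with $|\Xi|\le Cm$, and let $\eta=1/(100s_0m^2)$. For $\xi\in\Xi$, let $A_\xi$ be the set of lines $q+\R v$ with
$$ |q-(\xi,\zeta+\tfrac12)|\le\tfrac1{10},\qquad |v|=1,\qquad |v-(e,0)|\le\eta. $$
Then $\mu(A_\xi)\ge c\eta^{d-1}$. Put $A=\bigcup A_\xi$. A point $y'=q+\tau v$ of such a line satisfies $\rho(y')\ge|\tau|/(2m^2)-2s_0$. Therefore its height satisfies
\begin{equation}\label{3.3}
y'_d\ \ge\ \zeta+\frac25-\eta|\tau|\ \ge\ \zeta+\frac13-\frac{\rho(y')}{50s_0}.
\end{equation}
Let $E_\zeta$ be the event that
\begin{itemize}
\item $X$ contains a line of each $A_\xi$,
\item no line of $X\setminus A$ comes within distance $3s_0$ of $P\times\{\zeta\}$,
\item no $y\in\Gamma$ with $\rho(y)\le b$ is $\rho(y)$-singular for $X\setminus A$.
\end{itemize}
We show that $E_\zeta$ implies (i), (ii), and (iii) for the points with $\rho(y)\le b$.

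For (i), let $\xi'\notin\Omega$. The projection of $\{\rho\le s_0\}$ to $\R e$ has length at most $2s_0m$, and a hyperplane of $\R^{d-1}$ that misses $\{\rho\le s_0\}$ lies in $\Omega$. So the segment $\xi'+[0,3s_0m]e$ meets $\Omega$. It therefore meets $\partial\Omega$ and passes within $\frac1{10}$ of some $\xi\in\Xi$. Every line of $A_\xi$ then has distance at most $\frac1{10}+\frac12+\frac1{10}+3s_0m\eta<1$ from $(\xi',\zeta)$.

For (ii), note that only lines of $A$ can come within distance $1$ of the rim. By (\ref{3.3}), they do so only at points higher than $\zeta$. Hence if a point of the rim is covered, so are all points of the rim vertically above it.

For (iii), let $y\in\Gamma$ and $\rho(y)\le b$. Points $y'\in B(y,5\rho(y)/6)$ have height at most $\zeta-\rho(y)/6$ and satisfy $\rho(y')\le2\rho(y)$. By (\ref{3.3}), no line of $A$ meets this ball, as required.

To estimate $\bP(E_\zeta)$, let $\sigma\ge s_0$ be a power of $2$. The points $y\in\Gamma$ with $\sigma/2<\rho(y)\le\sigma$ are covered by $Cm$ balls of radius $\sigma/2$. If one of these points is $\rho(y)$-singular, then one of the concentric balls of radius $\sigma$ is rough. By Lemma \ref{L5} and the Harris--FKG inequality, the two conditions on $X\setminus A$ hold with probability at least $e^{-Cm}\prod_\sigma(1-\sigma^{-\alpha})^{Cm}\ge e^{-Cm}$. Using independence, and Harris--FKG once more, we get for $m\ge\max\{2,1/u\}$
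$$ \bP(E_\zeta)\ge(cu\eta^{d-1})^{Cm}e^{-Cm}\ge m^{-Cm}\ge w^{-1/40}, $$
provided that $c_0$ is small. The same covering shows that, with probability at least $1-Cmb^{-\alpha}$, no $y\in\Gamma$ with $b<\rho(y)<t$ is $\rho(y)$-singular for $X$. The points with $\rho(y)\ge t$ were dealt with in Step 1.

\vspace{1mm}
{\em Step 4: many trials.} Take $N=\lceil w^{1/20}\rceil$ equally spaced heights in $[0.12w,0.18w]$, including the endpoints. The event $E_\zeta$ depends only on the lines within distance $3b$ of $P\times\{\zeta\}$. By (\ref{2.1}), the shared lines have $\lambda\le CN^2m^2(b^2N/w)^{d-1}\le1/w$. By Lemma \ref{L1}(a), admitting no shared line, the probability that none of the $E_\zeta$ occurs is at most
$$ \lambda+(1-w^{-1/40}+\lambda)^N\le2/w. $$
The same holds for the negatives of these heights. By Steps 1 and 2, a barrier in each of the two families rules out a defective ball. The total probability of the excluded events is at most $Cw^{-3/4}+4/w+CNmb^{-\alpha}\le w^{-1/20}$.
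\end{proof}

For the lower bound we must show that a tube is hard to block. Let $t$ be large and $\tau=t^{1/(d-1)}$. For a set $D$ and a cube $Q$ of any size, let $\varphi_D(Q)$ be the volume fraction of the points $y\in Q$ with $\dist(y,D)\le\tau/10$.

\vspace{2mm}
\noindent{\bf Definition.} A cube $Q$ of side $t$ is {\em split} for $Y$ if some arm set $D$ in the concentric open cube of side $3t$ satisfies $1/4\le\varphi_D(Q)\le3/4$.
\vspace{2mm}

This property depends only on the set $H(Q)$ of lines that pass within $2dt$ of the centre of $Q$.

\begin{lemma}\label{L7}
There is a constant $\delta\in(0,1]$ such that for large $t$, every restriction $X'$ of $X$ and every set $F$ of at most $\delta t^{d-2}$ lines,
$$ \bP\{Q\mbox{ is split for }X'\cup F\}\le\exp(-t^{1/5}). $$
\end{lemma}

\begin{proof}
Let $s(y)$ be the minimum of $\tau$ and the distances of $y$ from the lines of $F$. Let $s_1\ge s_0$ be a constant, chosen below, and let $\sigma\in(s_1,2\tau)$ be a power of $2$. The set $\{y\in Q:\sigma/2<s(y)\le\sigma\}$ is covered by $Ct^{d-1}/\sigma$ balls of radius $\sigma/2$ that meet $Q$ and have centres in $(\sigma/d)\Z^d$. For $\sigma<\tau$ this holds because the set lies within $\sigma$ of the lines of $F$, and for $\sigma\ge\tau$ because $(t/\tau)^d=t^{d-1}/\tau$.

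Let $N_\sigma$ be the number of concentric balls of radius $\sigma$ that are rough for $X$. By Lemma \ref{L5},
$$ \bE N_\sigma\le\theta_\sigma:=C\sigma^{-1/2}(t/\sigma)^{d-1}. $$
A line influences at most $Ct/\sigma$ of these balls. Since $\sigma\le2\sqrt t$, Lemma \ref{L1}(b) gives $\bP\{N_\sigma\ge3\theta_\sigma\}\le\exp(-ct^{1/4})$. So with probability at least $1-\exp(-t^{1/5})$ we have $N_\sigma<3\theta_\sigma$ for all $\sigma$. We show that $Q$ is then not split.

Let $\Sigma$ be the set of $y\in Q$ that satisfy $s(y)\le s_1$ or are $s(y)$-singular for $X'\cup F$. The lines of $F$ play no role in this singularity. By (\ref{3.1}), $\Sigma$ is covered by balls whose radii $r_i$ satisfy
$$ \sum_i r_i^{d-1}\le C\big(\delta s_1^{d-2}+s_1^{-1/2}\big)t^{d-1}. $$
Choose $y,y'\in Q$ independently and uniformly. By the Blaschke--Petkantschin formula \cite[Section 7.2]{SW}, the line through them has a density of at most $Ct^{1-d}$ with respect to $\mu$. Hence $[y,y']$ meets $\Sigma$ with probability at most $C(\delta s_1^{d-2}+s_1^{-1/2})$. The probability that $s(y)<\tau$ or $s(y')<\tau$ is at most $C|F|t\tau^{d-1}/t^d\le C\delta$. We choose $s_1$ and then $\delta$ so that these bounds sum to less than $1/4$.

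Let $D$ be any arm set as in the definition. For the remaining pairs, Lemma \ref{L3}(b) shows that both points or neither lie within $\tau/10$ of $D$. Thus $2\varphi_D(Q)(1-\varphi_D(Q))<1/4$, which excludes $\varphi_D(Q)\in[1/4,3/4]$.
\end{proof}

\begin{lemma}\label{L8}
Let $w$ be large, $r\ge w$, and $O=(-2w,2w)^{d-1}\times(-2w,3r)$. For every restriction $X'$ of $X$, the probability that some arm set $D$ for $X'$ in $O$ satisfies $[-w/2,w/2]^d\subset D\subset B(0,r)$ is at most $r\exp(-cw^{d-2}\log w)$.
\end{lemma}

\begin{proof}
Let $L=\lceil w^{1-1/(8d)}\rceil$ and $t=w/L$. A {\em small cube} is a cube of side $t$ with vertices in $(t/2)\Z^d$.

Suppose that $D$ exists. Move the cube $[-w/2,w/2]^d$ upwards in $\lfloor2r/t\rfloor$ steps of length $t$. The value of $\varphi_D$ goes from $1$ to $0$ and changes by at most $1/L$ in each step. So one of these at most $r$ cubes, $Q$, has $0.45\le\varphi_D(Q)\le0.55$. Divide it into $L^d$ cells. At least a quarter of the cells have $\varphi_D\ge1/4$, and at least a quarter have $\varphi_D\le3/4$. A staircase from a cell of the first kind to one of the second has a row in which both kinds are represented. Sliding along this row in steps of $t/2$, we find a small cube with $\varphi_D\in[1/4,3/4]$, which is split. Hence $Q$ contains $N=\lceil L^{d-1}/(16d)\rceil$ split small cubes lying in distinct parallel rows.

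Every line passes within $2dt+1$ of the centres of at most $CL$ of these cubes. By (\ref{2.1}), for each of them, $Q'$, the sum of $\mu(H(Q')\cap H(Q''))$ over the others is at most
$$ Ct^{d-1}\sum_{k\in\Z^{d-1},\ 0<|k|\le dL}|k|^{1-d}\le Ct^{d-1}\log w. $$
Let $\nu=\gamma w^{d-2}$, with a constant $\gamma\in(0,1)$ chosen below, and let $p=\nu/N\le Ct^{d-1}/w$. We claim that some subfamily $\mathcal S$ of the $N$ cubes has the following properties:
\begin{itemize}
\item[(i)] $\nu/2\le|\mathcal S|\le2\nu$,
\item[(ii)] the lines shared by the sets $H(Q')$, $Q'\in\mathcal S$, have measure at most $w^{d-5/2}$,
\item[(iii)] every line lies in at most $C\nu L^{2-d}$ of these sets, with $C$ independent of $\gamma$.
\end{itemize}
Indeed, retain each cube independently with probability $p$. Then each property holds with probability tending to one as $w\to\infty$. This is clear for (i). In (ii), the expected measure is at most $Cp^2Nt^{d-1}\log w\le Cw^{d-11/4}\log w$. For (iii), take $w^C$ lines that approximate every line within distance $1$ on the $w$-neighbourhood of $Q$. For each of them, the relevant count is binomial with mean at most $CpL\le C\nu L^{2-d}=C\gamma t^{d-2}$. It exceeds three times this bound with probability at most $\exp(-C\gamma t^{d-2})$, and a union bound applies.

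Now fix a family $\mathcal S$ of small cubes with (i)--(iii), and let $m=\lfloor\kappa w^{d-2}\rfloor$. By (iii), if $F$ has at most $m$ lines, then
$$ \sum_{Q'\in\mathcal S}|F\cap H(Q')|\le C\kappa\nu t^{d-2}\le\frac\nu4\,\delta t^{d-2} $$
for a suitable constant $\kappa\in(0,1)$ that does not depend on $\gamma$. So Lemma \ref{L7} applies to at least $\nu/4$ cubes of $\mathcal S$. By Lemma \ref{L1}(a) and (ii), all cubes of $\mathcal S$ are split with probability at most
$$ \Big(\frac{e\,w^{d-5/2}}{m+1}\Big)^{m+1}+\exp(-t^{1/5}\nu/4)\le w^{-\kappa w^{d-2}/3}. $$
In each cube $Q$ there are at most $w^{3d\nu}$ families $\mathcal S$. The choice $\gamma=\kappa/(18d)$ completes the proof.
\end{proof}

In the two proofs that follow, `large' may depend on $u$, but the constants $c,C$ do not.

\begin{proof}[Proof of Theorem \ref{Thm1}]
For the upper bound, we first show that for large $R$,
\begin{equation}\label{3.4}
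\bP\{V\mbox{ has a component }K\subset B(0,R)\mbox{ of diameter at least }R/3\}\le e^{-c\psi(R)}.
\end{equation}
Let $w=R^\beta$, let $m$ be as in Lemma \ref{L6}, and define levels and tracks with $M=m$. Such a component $K$ meets $J$ levels. On each of them, choose a point $z$ with maximal second coordinate in the closure of the section of $K$. Since $K$ is open, it misses the closed half $\{x_2\ge z_2\}$ of the level. This half contains discs of every radius that pass through $z$. By Lemma \ref{L3}(a), $z$ is therefore $s$-singular for $s_0\le s\le R^{1-\varepsilon}$.

Apply Lemma \ref{L4} with $F=\emptyset$; its hypothesis holds by Lemma \ref{L5}. Outside an event of probability $R^{2d-\beta m/4}$, there are a track $g$ and $m$ levels $h$ whose points $z$ lie within $w/100$ of $g(h)$. The balls $B(g(h),w)$ are then defective. The number of choices for the track and the levels is at most $R^{2d}(CJ)^m\le R^C$, because $m\log m\le\log R$.

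Fix one choice. The lines shared by the sets $\Ha(B(g(h),2w))$ have $\lambda\le Cm^2(w^2/\Delta)^{d-1}\le1/R$. Each of them makes an angle of at most $Cw/\Delta\le1/(4w)$ with $g$. By Lemmas \ref{L1}(a) and \ref{L6}, all $m$ balls are defective with probability at most
$$ R^{-m}+(w^{-1/20}+R^{-1})^m\le R^{-cm}. $$
Since $m\ge c\log R/\log\log R$, this proves (\ref{3.4}). If $K_0$ is bounded and not contained in $B(0,r)$, the event in (\ref{3.4}) occurs for some $R=2^kr$ with $k\ge1$. Summation over $k$ gives the upper bound.

For the lower bound, define $w$ by $w^{d-2}=C_0\log r/\log\log r$. We choose the constant $C_0$ so that the bound of Lemma \ref{L8} is at most $1/2$ for large $r$. Let $O$ be the box of that lemma. With probability at least $\exp(-Cw^{d-1})$, no cylinder meets $[-2w,2w]^d$. Given this, $X$ is distributed as a restriction, and the component of $V\cap O$ containing $0$ is an arm set. By Lemma \ref{L8}, the event $E$ that a vacant path in $O$ leads from $0$ out of $B(0,r)$ has probability at least $\frac12\exp(-Cw^{d-1})$. It depends only on the lines within distance $1$ of $O$.

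We now build the walls. Let $O'=\overline O+[-3,3]^d$. On each facet of $O'$ choose at most $Cw^{d-2}$ parallel segments, each joining two opposite facets, such that every point of the facet is within $1/2$ of one of them. We take the direction of the $d$th axis on the long facets, and that of the first axis on the two end facets. For the $j$th segment, let $A_j$ be the set of lines passing within $1/4$ of both endpoints. Then $\mu(A_j)\ge cr^{1-d}$, and all lines of $A_j$ have distance greater than $2$ from $O$.

If $X$ contains a line of every $A_j$, then $\partial O'$ is covered by cylinders. This event is independent of $E$. By Harris--FKG, its probability is at least $(cur^{1-d})^{Cw^{d-2}}$. Since $w\le\log r$ and $O'\subset B(0,4r)$ for large $r$, we obtain
\begin{equation}\label{3.5}
\bP\{K_0\subset B(0,4r),\ K_0\not\subset B(0,r)\}\ge\exp(-Cw^{d-2}\log r)\ge e^{-c_1\psi(r)}.
\end{equation}
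This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Since $D_R$ is monotone, it suffices to consider $R=2^k$. If $\log r=\vartheta\sqrt{\log R\log\log R}$ with a fixed $\vartheta>0$, then $r=R^{o(1)}$ and $\psi(r)\sim2\vartheta^2\log R$.

A component that meets $B(0,R)$ and has diameter in $[2^jr,2^{j+1}r]$ lies in $B(x,3\cdot2^jr)$ for some $x\in\Z^d\cap B(0,2R)$. So (\ref{3.4}) gives $\bP\{D_R\ge r\}\le CR^de^{-c\psi(r)}$. For a large constant $\vartheta$, this is summable in $k$.

Now let $\vartheta$ be so small that $e^{-c_1\psi(r)}\ge R^{-1/8}$ for large $R$. Choose $N=\lfloor R^{1/4}\rfloor$ points $x\in B(0,R)$ at mutual distances at least $R^{3/4}$. The translate by $x$ of the event in (\ref{3.5}) depends only on $\Ha(B(x,5r))$. By (\ref{2.1}), the shared lines have $\lambda\le R^{-1/2}$. Lemma \ref{L1}(a) gives
$$ \bP\{D_R<r\}\le\lambda+(1-R^{-1/8}+\lambda)^N\le2R^{-1/2}. $$
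The Borel--Cantelli lemma yields both bounds.
\end{proof}

\section{The fractal cylinder model}\label{sec4}

Consider a Poisson process of pairs $(\ell,\varrho)$, where $\ell$ is a line and $0<\varrho\le1$, with intensity measure $u\,\mu({\rm d}\ell)\,\varrho^{-d}\,{\rm d}\varrho$. The vacant set is the complement of the union of the open cylinders with axis $\ell$ and radius $\varrho$. Lemma \ref{L1}(b) holds for this marked process, with the same proof. As in Lemma \ref{L4}, bad places in general position are improbable, so that all bad places lie near a few lines. For $d\ge3$, a few lines cannot disconnect a cube.

\begin{proof}[Proof of Theorem \ref{Thm3}]
Let $L$ be a large integer. We use the cubes $L^k(z+[0,1]^d)$ with $k\in\Z$ and $z\in\Z^d$, each divided into $L^d$ cells. A cube of side $\sigma$ is {\em clean} if it meets no cylinder with radius in $(\sigma/L,\sigma]$. This fails with probability at most $u(dL)^{d-1}$, and it never fails if $\sigma>1$. A family of cells of side $\sigma$ is {\em spread} if their centres have mutual distances at least $\sqrt L\,\sigma$ and no line passes within $d\sigma$ of three of the centres.

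A cube is {\em $0$-good} if it is clean. It is {\em $(j+1)$-good} if it is clean and has no spread family of four cells none of which is $j$-good. By induction, these properties become stronger as $j$ grows. A cube is {\em good} if it has all of them, and {\em bad} otherwise. Since a cube has finitely many cells, it is good if and only if it is clean and has no spread family of four bad cells.

Whether a cube of side $\sigma$ is $j$-good depends only on the cylinders whose axes pass within $d\sigma$ of its centre. Let $q_j$ be the supremum, over all cubes, of the probability of not being $j$-good. By Lemma \ref{L1}(b),
$$ q_0\le u(dL)^{d-1},\qquad q_{j+1}\le u(dL)^{d-1}+L^{4d}q_j^2. $$
If $u(dL)^{d-1}\le L^{-4d}/4$, then $q_j\le L^{-4d}/2$ for all $j$. The probability $p_k$ that a cube of side $L^k$ is bad obeys the same bound. For $k\ge1$, it also satisfies $p_k\le L^{4d}p_{k-1}^2\le p_{k-1}/2$.

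Let $Q$ be a good cube with cells of side $\sigma$. A maximal spread family of bad cells has at most three members. By maximality, every bad cell lies within $C\sqrt L\,\sigma$ of a member or of the line through the centres of two members. Since $d\ge3$, in each direction the fraction of rows that contain a bad cell is at most $C/\sqrt L$. Hence the staircase between two independent uniform cells consists of good cells with probability at least $1-C/\sqrt L$.

Call two cubes of equal size {\em adjacent} if they share a facet. The good cells of $Q$ thus have a component $\mathcal G(Q)$, with respect to adjacency, that contains a fraction of at least $1-C/\sqrt L$ of all cells. A row of good cells that meets $\mathcal G(Q)$ lies in it. We fix $L$ so large that, in each direction, more than half of the rows lie in $\mathcal G(Q)$. If two good cubes $Q,Q'$ are adjacent, then some cell of $\mathcal G(Q)$ is adjacent to some cell of $\mathcal G(Q')$.

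For good cubes, define
$$ S_0(Q)=Q,\qquad S_{j+1}(Q)=\bigcup_{Q'\in\mathcal G(Q)}S_j(Q'). $$
By induction on $j$, each $S_j(Q)$ is compact and connected, and the sets belonging to adjacent good cubes intersect. The sets decrease with $j$, so $S(Q)=\bigcap_jS_j(Q)$ is nonempty, compact and connected. Each of its points lies in clean cubes of all sizes up to that of $Q$. Hence $S(Q)$ is vacant if $Q$ has side at least $1$.

Finally, let $Q_k=[0,L^k]^d$. Since $\sum_{k\ge0}p_k<\infty$, with probability one all cells of $Q_k$ are good for all large $k$. For these $k$, the cube $Q_k$ is good, and $S(Q_k)$ contains $S(Q_{k-1})$ and meets every cell of $Q_k$. The union of these sets is vacant, connected and unbounded.
\end{proof}

\end{document}
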